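\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\e}{\mathrm e}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\V}{\mathcal V}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Diffusion approximation, uniformly in the interface]
{Diffusion approximation for kinetic models on a star graph,
uniformly in the interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A particle moves on a star graph with a bounded velocity that changes at
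random collisions. At the vertex it is reflected, transmitted or killed
according to an arbitrary kernel. We prove that under diffusive scaling
its law lies within $C\eps/\sqrt t$, in total variation, of the law of a
Brownian motion with an effective vertex condition, corrected by a
boundary layer. The constant depends neither on the interface nor on the
starting point, and the order is optimal. As a consequence we find all
limits that arise when the interface varies with $\eps$. For two
velocities, the strong convergence proved by Bobrowski and Komorowski
becomes convergence in operator norm with the sharp rate.
\end{abstract}

\maketitle

\section{Introduction}

We consider a particle on a star graph, that is, on $k$ copies of
$[0,\infty)$ that meet at $0$. Its state is a pair $(x,v)$. Here $x$ is
the distance from the vertex, and $v$ belongs to a standard Borel space
$\V=\V_1\sqcup\dots\sqcup\V_k$, with $v\in\V_i$ meaning that the particle
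is on the $i$th edge. The particle moves with velocity $b(v)\ne0$:
outwards if $v\in\V^+:=\{b>0\}$, and inwards if $v\in\V^-:=\{b<0\}$. At
the epochs of a Poisson process of intensity $r$ it collides with the
medium, and $v$ is replaced by a sample from a Markov kernel
$\Pi(v,\cdot)$ that preserves each $\V_i$. The vertex is an interface. A
particle that arrives there with $v\in\V^-$ leaves at once in a state
drawn from $K(v,\cdot)$, possibly along another edge, or is killed with
probability $1-K(v,\V^+)$. Any sub-Markov kernel $K$ from $\V^-$ to
$\V^+$ is allowed.

Bobrowski and Komorowski \cite{BK} studied the case of two edges and
velocities $\pm1$. They proved that the diffusively scaled semigroups
converge strongly in $L^1$: to the skew Brownian motion if no mass is
lost, and to the minimal Brownian motion if the killing is effective.
Bobrowski and Ratajczyk \cite{BR} obtained Walsh's spider process in the
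same way from a class of models with $k$ edges and one incoming velocity
on each edge. These two papers are the closest to ours. Both keep the
interface fixed and prove convergence without a rate.

The semigroups are introduced in Section \ref{s2}. Our main result,
Theorem \ref{main}, concerns general velocity spaces and non-reversible
collisions. It assigns to each $K$ a $k\times k$ intensity matrix $Q$,
and compares the scaled particle with the Brownian motion that obeys the
vertex condition
\begin{equation}\label{intro}
 \eps\,\sigma u'(0)+Qu(0)=0 ,
\end{equation}
where $\sigma^2$ is the diagonal matrix of diffusion coefficients. After
a boundary layer correction, the error in total variation is at most
$C\eps/\sqrt t$. The same $C$ serves for all times, starting points and
interfaces, and by Proposition \ref{sharp} the order cannot be improved
for any interface. The proof occupies Section \ref{s4}.

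Because $C$ does not depend on $K$, the interface may vary with $\eps$ in
any manner. In Section \ref{s5} we give a necessary and sufficient
condition for convergence in this situation and describe all the limits.
For a fixed interface we show that the limit always exists, and we
compute the weights of the limit Walsh process. Section \ref{s6} returns
to the model of \cite{BK}, where everything is explicit.

Correctors and half-space problems are classical tools of transport
theory \cite{BLP,BSS}. They were used to compute interface conditions for
radiative transfer in \cite{BaR,JLY}; see \cite{BKO} for a thermostatted
interface, and \cite{KZ} for error estimates on networks under hyperbolic
scaling. For random walks, convergence to Walsh's process is proved in
\cite{PP}, and Berry--Esseen estimates for a slow bond and for a boundary
site are given in \cite{EFS,EFJP}. We know of no earlier estimate for
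these kinetic models that holds in total variation uniformly in the
interface. There are two difficulties. The kinetic semigroup is not
analytic, so resolvent bounds do not transfer to it directly. Also, $K$
may couple the edges on many different scales. They are dealt with in
Lemma \ref{transfer} and Proposition \ref{effective}, respectively.

We write $B(\cdot)$ for bounded Borel functions, $\|\cdot\|$ for the
supremum norm and its operator norm, and $|\cdot|$ for the maximum norm
of a vector and the induced norm of a matrix. A vector $\alpha\in\RR^k$
is identified with the function on $\V$ that equals $\alpha_i$ on $\V_i$.
An \emph{intensity matrix} has non-negative off-diagonal entries and
non-positive row sums. The constants $c,C,\kappa>0$, and those in
$O(\cdot)$, depend only on the \emph{bulk data} $(\V,b,r,\Pi)$, and never
on $K$.

\section{The semigroups involved}\label{s2}

\subsection{The kinetic semigroup}
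We assume that $b$ is bounded and measurable, and that the following
conditions hold.
\begin{itemize}
\item[(A1)] On each $\V_i$ the kernel $\Pi$ has an invariant probability
$\pi_i$, and $\av b=0$, where $\av\cdot$ is the $\pi_i$-average.
\item[(A2)] There are $N\ge1$ and $\delta>0$ such that
$\Pi^N(v,\cdot)\ge\delta\pi_i$ for all $i$ and $v\in\V_i$.
\item[(A3)] Either $N=1$ or $\inf|b|>0$.
\end{itemize}
By adding void collisions, one sees that this covers every irreducible
continuous-time chain on finitely many non-zero centered velocities. It
also covers, for example, isotropic scattering with velocities in
$[-1,1]\setminus\{0\}$.

Let $\Omega:=[0,\infty)\times\V$, and let $Z_t=(X_t,V_t)$ be the
right-continuous process described in the Introduction. A particle
started in $\{0\}\times\V^-$ meets the interface at time $0$. Any two
visits to the vertex are separated by a collision, so the times
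$\tau_1<\tau_2<\cdots$ of these visits do not accumulate. For
$f\in B(\Omega)$, extended by $0$ to the cemetery, let
\[
 T(t)f(z):=\EE_zf(Z_t)\quad(t>0),\qquad
 R_\lam:=\int_0^\infty\e^{-\lam t}T(t)\ud t .
\]
Densities evolve by the adjoint of $T(t)$.

Put $L:=r(\Pi-I)$. We write $GF=f$ if $F$ and $f$ are Borel and bounded
for bounded $x$, and if for each $v$ the function $F(\cdot,v)$ is locally
absolutely continuous and satisfies $b\,\partial_xF+LF=f$ almost
everywhere. No vertex condition is included in this notation. The defect
at the vertex is
\[
 \B F(v):=F(0,v)-\int K(v,\mathrm dv')F(0,v'),\qquad v\in\V^- .
\]
If $F$ and $GF$ are bounded, Dynkin's formula reads
\begin{equation}\label{dynkin}
 F(z)=R_\lam(\lam F-GF)(z)
 +\EE_z\sum_n\e^{-\lam\tau_n}\B F(V_{\tau_n-}).
\end{equation}

By (A2), if $\varphi$ is bounded and $\av\varphi=0$, then
$r^{-1}\sum_{n\ge0}\Pi^n\varphi$ is a bounded solution of
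$L\psi=-\varphi$. In this way we define $\chi$, $D$ and $\chi_2$ by
\[
 L\chi=-b,\qquad D_i:=\av{b\chi},\qquad L\chi_2=D-b\chi .
\]
We have
$2D_i=r\iint(\chi(v')-\chi(v))^2\,\Pi(v,\mathrm dv')\pi_i(\mathrm dv)$,
which is positive because $b\neq0$. Let
$\sigma:=\operatorname{diag}(\sqrt{D_i})$. For a function $u$ of $x$
alone,
\begin{equation}\label{corr}
 G(u+\chi u')=b\chi u'',\qquad G(\chi_2u)=(D-b\chi)u+b\chi_2u' .
\end{equation}

\subsection{Brownian motions on the star graph}
Let $\Omega_0:=\{1,\dots,k\}\times[0,\infty)$. We regard
$u=(u_i)\in B(\Omega_0)$ also as a function on $\Omega$, and we define
$P\colon B(\Omega)\to B(\Omega_0)$ by $Pf(x):=\av{f(x,\cdot)}$ on each
edge. Let $\C$ be the closure of the set of matrices $(I-Q)^{-1}$, where
$Q$ is an intensity matrix. This is a compact set of sub-stochastic
matrices. With $\Gamma\in\C$ we associate the operator $u\mapsto Du''$,
defined on those $u\in W^{2,\infty}(\Omega_0)$ that satisfy
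\begin{equation}\label{vertex}
 (I-\Gamma)u(0)=\Gamma\sigma u'(0).
\end{equation}
For $\Gamma=(I-Q)^{-1}$ this means $\sigma u'(0)+Qu(0)=0$. It describes a
snapping-out Brownian motion \cite{Lejay,BR2} with possible killing.

\begin{lemma}\label{bm}
This operator generates an analytic semigroup $\{S_\Gamma(t),t>0\}$ of
sub-Markov kernels on $\Omega_0$. Uniformly in $\Gamma,\Gamma'\in\C$,
\begin{gather}
 \|t^m\partial_t^mS_\Gamma(t)\|\le C\qquad(m=0,1,2),\label{bm1}\\
 \|(S_\Gamma(t)g)'\|\le Ct^{-1/2}\|g\|,\qquad
 \|S_\Gamma(t)g\|\le Ct^{-1/2}\|g\|_{L^1},\label{bm2}\\
 \|S_\Gamma(t)-S_{\Gamma'}(t)\|\le
 C(t^{1/2}+t^{-1/2})|\Gamma-\Gamma'|.\label{bm3}
\end{gather}
\end{lemma}

\begin{proof}
For $\Gamma=(I-Q)^{-1}$ and $\operatorname{Re}z>0$ put
$\Gamma(z):=(z-Q)^{-1}$. Then $|\Gamma(z)|\le1/\operatorname{Re}z$ and
\[
 (I+(z-1)\Gamma)^{-1}=I-(z-1)\Gamma(z),\qquad
 \Gamma(z)=(I+(z-1)\Gamma)^{-1}\Gamma .
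\]
The inverse is thus bounded uniformly in $Q$, and so $\Gamma(z)$, with
these properties, extends continuously to $\Gamma\in\C$. For $\lam=z^2$,
the unique bounded solution $u=R^\Gamma_\lam g$ of $\lam u-Du''=g$ and
\eqref{vertex} is
\begin{equation}\label{res}
 u_i(x)=\int_0^\infty
 \frac{\e^{-z|x-y|/\sigma_i}-\e^{-z(x+y)/\sigma_i}}{2\sigma_iz}\,
 g_i(y)\ud y+(\Gamma(z)\zeta)_i\,\e^{-zx/\sigma_i},
\end{equation}
where $\zeta_j:=\sigma_j^{-1}\int_0^\infty\e^{-zy/\sigma_j}g_j(y)\ud y$.
For $|\arg\lam|\le3\pi/4$ it follows that
\begin{equation}\label{resb}
 |\lam|\,\|u\|+|\lam|^{1/2}\|u'\|\le C\|g\|,\qquad
 |\lam|^{1/2}\|u\|\le C\|g\|_{L^1}.
\end{equation}
Moreover,
\[
 \Gamma(z)-\Gamma'(z)
 =(I-(z-1)\Gamma(z))(\Gamma-\Gamma')(I-(z-1)\Gamma'(z)),
\]
so that $\|R^\Gamma_\lam-R^{\Gamma'}_\lam\|\le
C(|\lam|^{-1/2}+|\lam|^{-3/2})|\Gamma-\Gamma'|$ in the same sector.

The semigroup is
$S_\Gamma(t)=\frac1{2\pi\mathrm i}\int\e^{\lam t}R^\Gamma_\lam\ud\lam$,
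the integral being taken over the boundary of
$\{|\lam|\ge1/t,\ |\arg\lam|\le3\pi/4\}$. Its Laplace transform is
$R_\lam^\Gamma$; see \cite[Chapter 2]{Lun}, where density of the domain
is not required. This integral turns a bound $|\lam|^{-s}$ into
$Ct^{s-1}$, which gives \eqref{bm1}--\eqref{bm3}. Finally,
$\lam R_\lam^\Gamma$ is sub-Markov for $\lam>0$ by \eqref{res}, and hence
so is $S_\Gamma(t)$.
\end{proof}

\subsection{Diffusive scaling}
For $\eps>0$ let
\[
 T_\eps(t)f(x,v):=\EE_{(x/\eps,v)}f(\eps X_{t/\eps^2},V_{t/\eps^2}).
\]
On the edges this corresponds to $\eps^{-1}b\,\partial_x+\eps^{-2}L$. The
same scaling turns the Brownian motion with matrix $Q$ into the one with
matrix $Q/\eps$, that is, with the vertex condition \eqref{intro}.

\section{A limit theorem: an estimate uniform in the interface}
\label{s3}

\begin{thm}\label{main}
Assume {\rm(A1)--(A3)}. There are $C,\kappa>0$, depending only on the
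bulk data, with the following property. For every sub-Markov kernel $K$
there are an intensity matrix $Q=Q_K$ and functions
$\ell_1,\dots,\ell_k$ on $\Omega$, with $|\ell_j(x,v)|\le C\e^{-\kappa x}$,
such that for all $\eps,t>0$, $f\in B(\Omega)$, $x\ge0$ and $v\in\V_i$,
\begin{equation}\label{maine}
 \Big|T_\eps(t)f(x,v)-u_i(x)-\sum_{j=1}^k\ell_j(x/\eps,v)\,u_j(0)\Big|
 \le\frac{C\eps}{\sqrt t}\,\|f\| .
\end{equation}
Here $u:=S_{\Gamma_\eps}(t)Pf$ and $\Gamma_\eps:=(I-Q/\eps)^{-1}$. If
each edge has only one incoming state, then all $\ell_j$ vanish.
\end{thm}

Formulas for $Q$ and $\ell_j$ are given in \eqref{Ql}. Since $f$ is
merely measurable, \eqref{maine} bounds the total variation distance for
the joint law of position and velocity.

\begin{remark}
The layer cannot be omitted in general. Let edge $2$ be reflecting, and
let $K$ kill one incoming state $v$ of edge $1$ while sending another,
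$v'$, to edge $2$. Then $T_\eps(t)1$ equals $0$ at $(0,v)$ and $1$ at
$(0,v')$ for all $t$. No function of the position alone is close to both
values.
\end{remark}

The order in \eqref{maine} is optimal among all approximations that see
only the velocity average of $f$.

\begin{proposition}\label{sharp}
There are $c,t_*>0$ such that for every $K$, every $t\ge t_*\eps^2$ and
every linear map $S\colon B(\Omega_0)\to B(\Omega)$ we have
$\|T_\eps(t)-SP\|\ge c\,\eps/\sqrt t$.
\end{proposition}

\begin{proof}
By scaling, take $\eps=1$. Let $\xi:=t^{-1/2}$, $g:=\cos\xi x$ and
$f:=b\sin\xi x$, so that $Pf=0$. A particle started at $x>2t\|b\|$ does
not reach the vertex by time $2t$. At such points
\[
 |T(t)g-T(2t)g|=\xi\,\Big|\int_t^{2t}T(s)f\ud s\Big|
 \le\sqrt t\,\|T(t)f\| .
\]
By Theorem \ref{main} and \eqref{res}, as $x\to\infty$ on the $i$th edge
the left-hand side equals
$(\e^{-D_i}-\e^{-2D_i})|\cos\xi x|+O(t^{-1/2})+o(1)$. Thus
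$\|(T(t)-SP)f\|=\|T(t)f\|\ge c/\sqrt t$ for large $t$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

By scaling it suffices to treat $\eps=1$. We first study a single edge,
then construct $Q$ and compare the resolvents, and finally pass from
resolvents to semigroups.

\subsection{A single edge}
In this subsection we fix $i$ and drop it from the notation. The particle
moves on $\RR\times\V_i$ with no interface. For $x\ge0$, let $\tau$ be
the first time at which it is in $\{0\}\times\V^-$, and let
$\Psi(x,v;\cdot)$ be the law of $V_\tau$. Conditioning on the first
collision shows that $G\Psi\varphi=0$ for $\varphi\in B(\V^-)$. Also,
$\Psi\varphi(0,v)=\varphi(v)$ for $v\in\V^-$. We fix $b_0>0$ such that
$\{b\ge b_0\}$ and $\{b\le-b_0\}$ have positive $\pi$-measure, and such
that $|b|\ge b_0$ if $N>1$.

The next lemma collects the facts about the Milne problem that we need;
compare \cite{BLP,BSS}.

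\begin{lemma}\label{milne}
There are $\kappa>0$ and $c_0\in(0,1)$ such that the following hold for
$x\ge0$.
\begin{itemize}
\item[(a)] There is a bounded $W_0$ with $GW_0\le-\e^{-\kappa x}$. In
particular, $\EE_z\int_0^\tau\e^{-\kappa X_t}\ud t\le C$.
\item[(b)] $\tau<\infty$ a.s., and there is a probability $\rho$ on
$\V^-$ such that
\[
 \|\Psi(x,v;\cdot)-\rho\|_{TV}\le C\e^{-\kappa x},\qquad
 \Psi(0,v;\cdot)\ge c_0\rho\quad\text{for }v\in\V^+ .
\]
\item[(c)] The function $h:=x+\chi-\Psi\chi$ satisfies $Gh=0$ and
$h\ge0$. Moreover, $h(0,\cdot)=0$ on $\V^-$ and $c\le h(0,\cdot)\le C$ on
$\V^+$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $u=\e^{-\kappa x}$, \eqref{corr} gives
$G(u+\chi u'+\chi_2u'')=\kappa^2(D-\kappa b\chi_2)u$. For any small
$\kappa$, a negative multiple of $u+\chi u'+\chi_2u''$ will do.

(b) By (a), the particle leaves each interval $(0,n)$ in finite time.
Since $X_t+\chi(V_t)$ is a martingale, it reaches $n$ before $\tau$ with
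probability at most $(x+2\|\chi\|)/n$. Hence $\tau<\infty$.

On the other hand, for $v\in\V^+$ and $n>0$,
\begin{equation}\label{escape}
 \mathbb P_{(0,v)}(X\text{ reaches }n\text{ before }\tau)\ge c(n)>0 .
\end{equation}
If $b(v)\ge b_0$, a flight without collisions achieves this. Otherwise
$N=1$, and the first collision produces such a velocity with probability
at least $\delta\pi(b\ge b_0)$.

Let $m$ be the measure $|b|\pi$ restricted to $\V^-$. We claim that
\begin{equation}\label{minor}
 \Psi(1,v;\cdot)\ge c\,m\qquad\text{for all }v .
\end{equation}
Require exactly $N$ collisions before time $1/(2\|b\|)$. At that time the
particle is in $[\frac12,\frac32]$, and the law of its velocity dominates
$\delta\pi$. If $b\le-b_0$, it then flies freely to $0$ with probability
at least $c$. This proves \eqref{minor} on $\{b\le-b_0\}$, which suffices
if $N>1$. If $N=1$, let the flight be interrupted by one collision at a
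point $y\in(0,\frac12)$; this point has density at least $c$. The new
state $v'$ has a law that dominates $\delta\pi$, and
$\int_0^{1/2}\e^{-ry/|b(v')|}\ud y\ge c|b(v')|$. This proves the claim.

The states in which the particle first descends to the levels
$\lfloor x\rfloor,\dots,1,0$ form a Markov chain with kernel
$\Psi(1,\cdot\,;\cdot)$. By \eqref{minor} and Doeblin's theorem, the
first estimate in (b) holds, after decreasing $\kappa$, with $\rho$ the
invariant law of this chain. By \eqref{escape} and \eqref{minor},
$\Psi(0,v;\cdot)\ge cm$ for $v\in\V^+$. It remains to show that
$\rho\le Cm$.

For this we use the flux and the $K$-integral of radiative transfer
\cite{Ch}. If a measure $\vartheta$ has total mass zero and
$|\vartheta|\le\pi$, then $|\vartheta\Pi|\le\pi$ and
$|\vartheta\Pi^N|=|\vartheta(\Pi^N-\delta\pi)|\le(1-\delta)\pi$. Hence
$\eta:=r^{-1}\sum_{n\ge0}(b\pi)\Pi^n$ satisfies $|\eta|\le C\pi$,
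$\eta L=-b\pi$ and $\eta(b)=D$. Let $F=\Psi\varphi$ with
$\varphi\ge0$ bounded. Then $\partial_x\av{bF}=-\av{LF}=0$, and letting
$x\to\infty$ gives $\av{bF}\equiv0$. Next,
$\partial_x\eta(bF)=-\eta(LF)=\av{bF}=0$. Comparing $x=\infty$ with
$x=0$, we obtain
\[
 D\rho(\varphi)=\eta\big(bF(0,\cdot)\big)\le C\av{|b|F(0,\cdot)}
 =2C\,m(\varphi),
\]
where the last equality holds because $\av{bF(0,\cdot)}=0$.

(c) Only the lower bounds need proof. By optional stopping, for $n>x$,
\[
 h(x,v)\ge(n-2\|\chi\|)\,
 \mathbb P_{(x,v)}(X\text{ reaches }n\text{ before }\tau).
\]
Take $n>2\|\chi\|$, and use \eqref{escape} for $x=0$.
\end{proof}

The following lemma allows us to work with data that have no regularity.

\begin{lemma}\label{poisson}
For each $f\in B(\RR\times\V_i)$ there are $g\in B(\RR)$ and
$W\in B(\RR\times\V_i)$, with $\|g\|+\|W\|\le C\|f\|$, such that
\begin{equation}\label{pois}
 f=D^{-1}b\chi g-GW .
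\end{equation}
Consequently, $g-Pf=\partial_x\av{bW}$ almost everywhere.
\end{lemma}

\begin{proof}
Let $\|f\|\le1$, and suppose first that $f$ vanishes for $x\notin[0,1)$.
Our assumptions are invariant under $b\mapsto-b$. So Lemma \ref{milne}
applies also to the half-line $x\le0$, whose hitting kernel we denote by
$\widetilde\Psi$. For $x\ge0$ let $\Phi(z):=\EE_z\int_0^\tau f(Z_t)\ud t$.
Then $\|\Phi\|\le C$, $G\Phi=-f$, and $\Phi(0,\cdot)=0$ on $\V^-$.

Let $\Xi$ be the Markov kernel on $\V^+$ that describes an excursion from
$0$ to the right followed by one to the left. By Lemma \ref{milne}(b) it
satisfies Doeblin's condition. By Lemma \ref{milne}(c) there is a number
$a=O(1)$ such that $(\Phi-ah)(0,\cdot)$ has mean zero under the invariant
law of $\Xi$. Hence $\varphi-\Xi\varphi=(\Phi-ah)(0,\cdot)$ has a
solution with $\|\varphi\|\le C$. Let $\psi$ be the restriction of
$\widetilde\Psi\varphi(0,\cdot)$ to $\V^-$, and put
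\[
 F:=\widetilde\Psi\varphi\quad(x\le0),\qquad
 F:=\Phi-ah+\Psi\psi\quad(x\ge0).
\]
At $x=0$ both formulas give $\varphi$ on $\V^+$ and $\psi$ on $\V^-$.
Thus $GF=-f$ on the whole line.

For $x\ge1$ the function $F+a(x+\chi)$ is bounded and annihilated by $G$,
so it is the average of its values at the first descent to level $1$. By
Lemma \ref{milne}(b) there are constants $a_\pm=O(1)$ with
\[
 F=a_-+O(\e^{-\kappa|x|})\ \ (x\le0),\qquad
 F=a_+-a(x+\chi)+O(\e^{-\kappa x})\ \ (x\ge1).
\]
Choose $u\in C^2(\RR)$ equal to $a_-$ for $x\le0$ and to $a_+-ax$ for
$x\ge1$, with $\|u''\|\le C$. By \eqref{corr}, $W:=F-u-\chi u'$ and
$g:=-Du''$ satisfy \eqref{pois}. Moreover, $g$ is supported in $[0,1]$
and $|W|\le C\e^{-\kappa|x|}$.

For general $f$, apply this to each $f1_{[n,n+1)}$, $n\in\mathbb Z$, and
sum. The last assertion is the $\pi$-average of \eqref{pois}.
\end{proof}

\subsection{The effective vertex condition}
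We return to the graph. Now $\Psi$, $h$ and $W_0$ are defined edge by
edge, $\rho_i$ is the measure $\rho$ of the $i$th edge, and $\kappa,c_0$
are common to all edges. Let $h_0$ and $\Psi_0$ be the restrictions of
$h$ and $\Psi$ to $\{0\}\times\V^+$, and let $1_j$ be the indicator of
$\V_j$.

\begin{proposition}\label{effective}
For every $K$ there are an intensity matrix $Q$ and functions $\ell_j$,
with $|\ell_j|\le C\e^{-\kappa x}$, that have the following property. For
each $\alpha\in\RR^k$ and $\beta:=-\sigma^{-1}Q\alpha$ there is a
function $Y$ on $\Omega$ such that
\begin{equation}\label{eff}
 GY=0,\qquad \B\big(\alpha+\beta(x+\chi)+Y\big)=0,\qquad
 \Big\|Y-\sum_j\ell_j\alpha_j\Big\|\le C|\beta| .
\end{equation}
\end{proposition}

The point is that the last bound involves $|\beta|$ and not $|\alpha|$.

\begin{proof}
For $v\in\V_i\cap\V^+$ let $\Psi_1(v,\cdot):=\Psi_0(v,\cdot)-c_0\rho_i$.
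By Lemma \ref{milne}(b) this is a non-negative kernel of mass $1-c_0$.
Hence
\[
 \N:=\sum_{n\ge0}(K\Psi_1)^nK=K+K\Psi_1\N=K+\N\Psi_1K
\]
is a kernel from $\V^-$ to $\V^+$ of mass at most $1/c_0$. Define
matrices $A$ and $\bar A$ by
\[
 a_{ij}:=c_0\,\rho_i\N1_j,\qquad \bar a_{ij}:=\rho_i\N(h_01_j).
\]
Then $A$ is sub-stochastic. Moreover,
$m_0a_{ij}\le\bar a_{ij}\le m_1a_{ij}$, where $m_0:=\inf h_0/c_0>0$ and
$m_1:=\sup h_0/c_0$.

We next find a diagonal matrix $d$ with diagonal entries in $[m_0,m_1]$,
and a matrix $B$ with entries in $[0,m_1]$, such that
\begin{equation}\label{diag}
 \bar A+(I-A)B=d .
\end{equation}
Let $A^{(j)}$ be $A$ with its $j$th column replaced by zeros, and let
\[
 U_{ij}:=\sum_{n\ge0}\big((A^{(j)})^n(m_1A-\bar A)\big)_{ij}.
\]
The sum $\sum_n((A^{(j)})^nA)_{ij}$ is the probability that the chain
with matrix $A$, started at $i$, visits $j$ at some positive time.
Therefore $0\le U_{ij}\le m_1-m_0$. Put $d_j:=m_1-U_{jj}$ and $B:=U+d$.
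Since $B_{jj}=m_1$,
\[
 (AB)_{ij}=m_1a_{ij}+(A^{(j)}U)_{ij}=U_{ij}+\bar a_{ij},
\]
which is \eqref{diag}.

Now we define, for $v\in\V_i$,
\begin{equation}\label{Ql}
 Q:=\sigma d^{-1}(A-I),\qquad
 \ell_j(x,v):=\big(\Psi(x,v;\cdot)-\rho_i\big)(c_0\N1_j).
\end{equation}
The bound on $\ell_j$ follows from Lemma \ref{milne}(b). Given $\alpha$,
we have $d\beta=(I-A)\alpha$. By \eqref{diag}, the vector
$y:=\alpha-B\beta$ satisfies $y=Ay+\bar A\beta$. Thus the function
$\varphi:=\N(\beta h_0+c_0y)$ on $\V^-$ has $\rho_i(\varphi)=y_i$.

Let $H:=\beta h+\Psi\varphi$. Then $GH=0$, and $H(0,\cdot)$ equals
$\varphi$ on $\V^-$ and $\beta h_0+c_0y+\Psi_1\varphi$ on $\V^+$. Since
$\N=K+K\Psi_1\N$, this gives $\B H=0$. Finally, on the $i$th edge,
\[
 Y:=H-\alpha-\beta(x+\chi)
 =-\beta\,\Psi\chi-B\beta+(\Psi-\rho_i)\varphi ,
\]
and $\varphi=\sum_j\alpha_jc_0\N1_j+O(|\beta|)$. This proves \eqref{eff}.
\end{proof}

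If each edge has one incoming state, then $\Psi(x,v;\cdot)=\rho_i$, and
so $\ell_j=0$.

\begin{remark}\label{explicit}
The rest of the proof uses only the properties of $Q$ and $\ell_j$ listed
in Proposition \ref{effective}. Any other pair with these properties may
therefore be used in Theorem \ref{main}. Suppose, for example, that
$K(v,\cdot)=\sum_jp_{ij}\nu_j$ for $v\in\V_i\cap\V^-$, where
$\mathsf p=(p_{ij})$ is sub-stochastic and $\nu_j$ is a probability on
$\V_j\cap\V^+$. With $\bar h:=\operatorname{diag}(\nu_j(h_0))$ we may
take
\[
 Q=\sigma\bar h^{-1}(\mathsf p-I),\qquad \ell_j=0 .
\]
Indeed, $H:=\alpha-\bar h\beta+\beta h$ satisfies $GH=0$ and $\B H=0$,
and $H-\alpha-\beta(x+\chi)=O(|\beta|)$.
\end{remark}

\subsection{Comparison of resolvents}
Let $\Gamma:=(I-Q)^{-1}$ and $\Theta u:=u+\sum_j\ell_ju_j(0)$.

\begin{lemma}\label{local}
For $0<\lam\le1$ and $z\in\Omega$,
\[
 \EE_z\sum_n\e^{-\lam\tau_n}+R_\lam(\e^{-\kappa x})(z)\le C\lam^{-1/2}.
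\]
\end{lemma}

\begin{proof}
Let $F:=\e^{-\mu h}$ with $0<\mu\le1$. We have $Gh=0$, and
$|h(x,v)-h(x,v')|\le4\|\chi\|$ on each edge. So Taylor's formula gives
$GF\le C\mu^2F$. By Lemma \ref{milne}(c), $F\le1$ and $\B F\ge c\mu$.
Take $\mu$ to be a small multiple of $\sqrt\lam$, so that
$\lam F-GF\ge0$. Then \eqref{dynkin} bounds the first term. The bound on
the second term follows from \eqref{dynkin} applied to $W_0$.
\end{proof}

\begin{proposition}\label{resolvent}
For $0<\lam\le1$ we have
$\|R_\lam-\Theta R^\Gamma_\lam P\|\le C\lam^{-1/2}$.
\end{proposition}

\begin{proof}
Let $\|f\|\le1$. On each edge extend $f$ by zero to $x<0$, and take $g$
and $W$ from Lemma \ref{poisson}. Let $u:=R^\Gamma_\lam g$. By
\eqref{resb}, $\|u\|\le C/\lam$ and $\|u'\|\le C\lam^{-1/2}$. The vectors
$\alpha:=u(0)$ and $\beta:=u'(0)$ satisfy $\beta=-\sigma^{-1}Q\alpha$.
With $Y$ from Proposition \ref{effective}, put
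\[
 F:=u+\chi u'+\lam D^{-1}\chi_2u+W+Y .
\]
Then $F=\Theta u+O(\lam^{-1/2})$. By \eqref{eff},
$\B F=\B(\lam D^{-1}\chi_2u+W)=O(1)$. From \eqref{corr}, \eqref{pois} and
$Du''=\lam u-g$ we get
\[
 GF=\lam u-f+\lam D^{-1}b\chi_2u' ,
\]
and therefore
\[
 \lam F-GF=f+\lam(F-u)+O(\lam^{1/2})
 =f+O(\e^{-\kappa x})+O(\lam^{1/2}).
\]
Formula \eqref{dynkin} and Lemma \ref{local} now give
$F=R_\lam f+O(\lam^{-1/2})$. Finally,
$u-R^\Gamma_\lam Pf=R^\Gamma_\lam\partial_x\av{bW}$, and an integration
by parts in \eqref{res} shows that this is $O(\lam^{-1/2})$.
\end{proof}

\subsection{Regularity in time}
The second half of the next proof is the argument behind the zero--two
law \cite{OS,Fog}.

\begin{lemma}\label{time}
For $t>0$ and $0<s\le1$ we have $\|T(t+s)-T(t)\|\le Ct^{-1/2}$.
\end{lemma}

\begin{proof}
Adjoin the cemetery to $\Omega$, so that $T(t)$ is Markov. We first find
$t_1\le C$ and a non-negative kernel $M$ of constant mass
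$c_1\in(c,1)$ such that
\begin{equation}\label{common}
 T(t_1+s)\ge M\qquad\text{for all }s\in[0,1].
\end{equation}

Let $t_0:=1+(1+5\|b\|)/b_0$ and $t\in[t_0,t_0+1]$. Start the particle at
$x>x_1:=1+(t_0+1)\|b\|$, so that it cannot reach the vertex by time $t$.
Require exactly $2N$ collisions in $[0,t]$: the first $N$ in $[0,1]$, the
next one at a time $\theta\in[1,t-1]$, and the rest in
$[\theta,\theta+1]$. Let $v'$ and $v''$ be the states after the $N$th and
the last collision, and require $b(v')\ge b_0$ and $b(v'')\le-b_0$. Then
\[
 X_t-x=b(v')\theta+b(v'')(t-\theta)+\xi,\qquad|\xi|\le4\|b\| .
\]
Here $\xi$ is determined by the successive states, the first $N$
collision times and the offsets of the later ones from $\theta$. With
these fixed, $X_t-x$ is affine in $\theta$, has slope at most $2\|b\|$,
and sweeps out all of $[-1,1]$. The collision times have the constant
density $r^{2N}\e^{-rt}$, and the law of $(v',v'')$ dominates
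$\delta^2\pi_i\otimes\pi_i$. Hence the law of $Z_t$ dominates
\[
 M_0((x,v),\cdot):=c\,\mathrm{Leb}|_{[x-1,x+1]}\otimes
 \pi_i|_{\{b\le-b_0\}} .
\]
Let $M_0$ vanish for $x\le x_1$ and be the identity at the cemetery. Then
$T(t_0+s)\ge M_0$ for $s\in[0,1]$.

By Lemma \ref{local}, the expected time spent in $\{x\le x_1\}$ before a
time $t_2\ge1$ is at most $C\sqrt{t_2}$. Fix $t_2$ so large that this is
at most $t_2/2$. The kernel
$t_2^{-1}\int_0^{t_2}T(a)M_0T(t_2-a)\ud a$ then has mass at least $c$ at
each point, and it is dominated by $T(t_0+t_2+s)$. Reducing its mass to a
constant gives \eqref{common}.

Fix $s\in(0,1]$ and put $A_s:=\frac12(I+T(s))$. By \eqref{common},
$T(t_1+s)$ dominates both $M$ and $MT(s)$. So $T(t_1+s)=MA_s+M'$, where
$M'\ge0$ has mass $1-c_1$. Since $A_s$ commutes with the semigroup,
$T(t_1+s+t)=MT(t)A_s+M'T(t)$. By induction,
\[
 T(n(t_1+s))=\sum_{l=0}^nM_{n,l}A_s^l ,
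\]
where $M_{n,l}\ge0$ has mass $\binom nlc_1^l(1-c_1)^{n-l}$. By the
binomial formula,
\[
 \|A_s^l(I-T(s))\|\le2^{1-l}\tbinom l{\lfloor l/2\rfloor}
 \le2(l+1)^{-1/2}.
\]
The mean of $(l+1)^{-1}$ under the binomial weights is at most
$(c_1(n+1))^{-1}$. Hence
$\|T(n(t_1+s))(I-T(s))\|\le2(c_1(n+1))^{-1/2}$. It remains to take
$n=\lfloor t/(t_1+s)\rfloor$ and use contractivity.
\end{proof}

\subsection{From resolvents to semigroups}
In the next lemma, operators are given by bounded signed kernels,
measurable in $t$, and integrals are understood pointwise. Identity
\eqref{pazy} is familiar from the Trotter--Kato theorem
\cite[Section 3.4]{Pazy}. The last step is in the spirit of inductive
proofs of the Berry--Esseen theorem \cite{Berg}.

\begin{lemma}\label{transfer}
Let $T(t)$ and $S(t)$, $t>0$, be semigroups, with $\|T(t)\|\le1$ and with
$S$ twice continuously differentiable in norm. Let $R_\lam$ and
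$R^0_\lam$ be their Laplace transforms. Suppose that for all $t,\lam>0$,
$s\in(0,1]$ and $m=0,1,2$,
\[
 \|t^mS^{(m)}(t)\|\le M,\quad
 \|R_\lam-R^0_\lam\|\le M\lam^{-1/2},\quad
 \|T(t+s)-T(t)\|\le Mt^{-1/2}.
\]
Then $\|T(t)-S(t)\|\le Ct^{-1/2}$ for all $t>0$, where $C$ depends only
on $M$.
\end{lemma}

\begin{proof}
In this proof constants depend only on $M$. Let $\Delta(t):=T(t)-S(t)$.

\emph{Step 1: smoothed estimates.} We have
\begin{equation}\label{pazy}
 R_\lam\Delta(t)R_\lam^0=\int_0^tT(t-s)(R_\lam-R^0_\lam)S(s)\ud s ,
\end{equation}
because by Fubini's theorem both sides equal
\[
 \int_0^\infty\!\!\int_0^\infty\e^{-\lam(a+a'-t)}
 (1_{\{a>t\}}-1_{\{a'>t\}})\,T(a)S(a')\ud a\ud a' .
\]
Take $\lam=1/t$, and put $J:=\lam R_\lam$ and $J_0:=\lam R^0_\lam$. Then
$\|J-J_0\|\le Mt^{-1/2}$, and \eqref{pazy} gives
$\|J\Delta(t)J_0\|\le Ct^{-1/2}$. Since $J$ commutes with $T(t)$ and
$J_0$ with $S(t)$,
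\[
 \Delta(t)J_0^2=J\Delta(t)J_0+T(t)(J_0-J)J_0+(J-J_0)S(t)J_0 .
\]
Together with the same argument in the opposite order, this gives
\begin{equation}\label{st1}
 \|\Delta(t)J_0^2\|+\|J_0^2\Delta(t)\|\le Ct^{-1/2}.
\end{equation}
Integration by parts shows that
$S(t)=J_0^2\,(S(t)-2tS'(t)+t^2S''(t))$, and the two factors commute.
Hence
\begin{equation}\label{st2}
 \|\Delta(t)S(t)\|+\|S(t)\Delta(t)\|\le Ct^{-1/2}.
\end{equation}

\emph{Step 2: a crude rate.} Let $t=2^ns$ with $n\ge1$ and $s\ge1$. With
the convention $T(0)=I$, telescoping gives
\[
 \Delta(t)=T(t-s)\Delta(s)
 +\sum_{j=0}^{n-1}T(t-2^{j+1}s)\,\Delta(2^js)\,S(2^js).
\]
By \eqref{st2} the sum is $O(s^{-1/2})$. Now let $J:=s^{-1}R_{1/s}$. By
\eqref{st1}, $\|J^2\Delta(s)\|\le Cs^{-1/2}$. The third hypothesis gives
$\|T(t-s)(I-T(a))\|\le C(1+a)t^{-1/2}$ for all $a>0$, and so
$\|T(t-s)(I-J^2)\|\le Cst^{-1/2}$. Altogether,
\[
 \|\Delta(t)\|\le C(s^{-1/2}+st^{-1/2}).
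\]
For large $t$ choose $n$ so that $t^{1/3}\le s<2t^{1/3}$. Then
$\|\Delta(t)\|\le Ct^{-1/6}$. In particular, there is $t_*\le C$ such
that $\|\Delta(t)\|\le\frac12$ for $t\ge t_*$.

\emph{Step 3: doubling.} We have
$\Delta(2t)=\Delta(t)^2+\Delta(t)S(t)+S(t)\Delta(t)$. For $t\ge t_*$,
\eqref{st2} therefore yields
\[
 \sqrt{2t}\,\|\Delta(2t)\|\le\tfrac1{\sqrt2}\,\sqrt t\,\|\Delta(t)\|+C .
\]
Since $\sqrt t\,\|\Delta(t)\|\le C$ on $(0,2t_*]$, a bound of this form
holds on $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We must show that $\|T(t)-\Theta S_\Gamma(t)P\|\le Ct^{-1/2}$. The family
$\Theta S_\Gamma(t)P$ need not be a semigroup, so we modify it slightly.
Choose $x_0\le C$ so that the matrix
$\Lambda:=\big((P\ell_j)_i(x_0)\big)_{i,j}$ has norm at most $\frac12$.
Put
\[
 \Theta'u:=u+\sum_j\ell_ju_j(x_0),\qquad
 P'f:=Pf-\sum_j\big((I+\Lambda)^{-1}Pf(x_0)\big)_jP\ell_j .
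\]
Then $P'\Theta'=I$, and so $S(t):=\Theta'S_\Gamma(t)P'$ is a semigroup.
Moreover, $\|(\Theta-\Theta')u\|\le C\|u'\|$ and
$\|(P-P')f\|_{L^1}\le C\|f\|$. By \eqref{bm2},
\begin{equation}\label{lift}
 \|S(t)-\Theta S_\Gamma(t)P\|\le Ct^{-1/2}.
\end{equation}

The first hypothesis of Lemma \ref{transfer} follows from \eqref{bm1}.
The second is trivial for $\lam\ge1$, and for $\lam\le1$ it follows from
Proposition \ref{resolvent} and the Laplace transform of \eqref{lift}.
The third is Lemma \ref{time}. None of the constants depends on $K$, so
Lemma \ref{transfer} and \eqref{lift} complete the proof.
\end{proof}

\section{A limit theorem: all possible limits}\label{s5}

We first let the interface depend on $\eps$. Thus $T_\eps$ is built from
a kernel $K_\eps$, and $\Gamma_\eps:=(I-Q_{K_\eps}/\eps)^{-1}$.

\begin{thm}\label{all}
Assume {\rm(A1)--(A3)}, and let $K_\eps$ be arbitrary.
\begin{itemize}
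\item[(i)] For all $\Gamma\in\C$, $t>0$, $\|f\|\le1$ and
$(x,v)\in\Omega$,
\[
 |(T_\eps(t)f-S_\Gamma(t)Pf)(x,v)|\le
 C\Big(\frac\eps{\sqrt t}+\frac{1+t}{\sqrt t}\,|\Gamma_\eps-\Gamma|
 +\e^{-\kappa x/\eps}\Big).
\]
\item[(ii)] As $\eps\to0$, $T_\eps(t)f(x,v)$ converges for all $t,x>0$,
$v$ and $f$ if and only if $\Gamma_\eps$ converges to some $\Gamma$. The
limit is then $S_\Gamma(t)Pf$.
\item[(iii)] Every sequence $\eps_n\to0$ has a subsequence along which
this convergence holds. For any bulk data, every $\Gamma\in\C$ arises
from some family $K_\eps$.
\end{itemize}
\end{thm}

\begin{proof}
Part (i) follows from Theorem \ref{main} and \eqref{bm3}. It gives the
sufficiency in (ii) and, since $\C$ is compact, the first claim of (iii).
If $T_\eps(t)f$ converges, then all limit points of $\Gamma_\eps$ have
the same semigroup. By \eqref{res} with $\lam=1$, they coincide.

Given $\Gamma\in\C$, choose intensity matrices $Q_n$ with
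$(I-Q_n)^{-1}\to\Gamma$. Let $n(\eps)\to\infty$ so slowly that
$\mathsf p_\eps:=I+\eps\bar h\sigma^{-1}Q_{n(\eps)}$ is sub-stochastic
for small $\eps$. For the corresponding kernels of Remark \ref{explicit}
we have $\Gamma_\eps=(I-Q_{n(\eps)})^{-1}\to\Gamma$.
\end{proof}

Integrating (i) shows that, when $\Gamma_\eps\to\Gamma$, the laws at time
$t$ converge in total variation for every initial law that does not
charge the vertex.

Now let $K$ be fixed, and let $Q=Q_K$. The limit
$E:=\lim_{s\to\infty}\e^{sQ}$ exists and is a projection. It belongs to
$\C$, being the limit of $(I-Q/\eps)^{-1}$. For $\Gamma=E$, condition
\eqref{vertex} splits into
\begin{equation}\label{Econd}
 u(0)=Eu(0),\qquad E\sigma u'(0)=0 .
\end{equation}
The passage from $Q/\eps$ to $E$ is the large-permeability limit of the
kind studied in \cite{BR2}. Zero is at most a semisimple eigenvalue of
$Q$, and the other eigenvalues have negative real parts. Therefore
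\[
 C_Q:=1+\sup_{\operatorname{Re}z>0}|(z-Q)^{-1}-z^{-1}E|<\infty .
\]

\begin{thm}\label{fixed}
Assume {\rm(A1)--(A3)}, and let $K$ be fixed. For $\|f\|\le1$,
\begin{equation}\label{fixede}
 |(T_\eps(t)f-S_E(t)Pf)(x,v)|\le
 C\,C_Q\,\frac\eps{\sqrt t}+C\e^{-\kappa x/\eps}.
\end{equation}
The last term may be omitted if all $\ell_j$ vanish, and also in the
following two cases.
\begin{itemize}
\item[(i)] $Q$ is invertible. The limit is the minimal Brownian motion.
\item[(ii)] $K$ is Markov, and the chain of successive departure states,
with kernel $\Psi_0K$ on $\V^+$, has a unique invariant law $\varpi$. The
limit is Walsh's process with generator $Du''$ and vertex condition
\[
 u_1(0)=\dots=u_k(0),\qquad\sum_jw_ju_j'(0)=0,\qquad
 \text{where }w_j:=\varpi(h_01_j).
\]
\end{itemize}
\end{thm}

\begin{proof}
We have $E(z)=E/z$ and $\Gamma_\eps(z)=\eps(\eps z-Q)^{-1}$, so that
$|\Gamma_\eps(z)-E(z)|\le C_Q\eps$. By \eqref{res} and the contour
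integral,
\[
 \|S_{\Gamma_\eps}(t)-S_E(t)\|\le C\,C_Q\,\eps/\sqrt t .
\]
Hence \eqref{maine} holds with $u=S_E(t)Pf$ and with $C\,C_Q$ in place of
$C$. This gives \eqref{fixede}. In case (i), $E=0$, so $u(0)=0$ and the
layer term vanishes.

In case (ii), $c_0\N1=1$. So $A$ is stochastic and $\sum_j\ell_j=0$. Let
$\omega$ be an invariant probability vector of $A$. The measure
$c_0\sum_i\omega_i\rho_i\N$ gives mass $\omega_j$ to $\V_j$, and it is
invariant for $\Psi_0K$ because $\N=K+\N\Psi_1K$. Thus $\omega$ is
unique. It follows that all rows of $E$ equal one probability vector,
which spans the left kernel of $Q$. By \eqref{Econd} the coordinates of
$u(0)$ are equal, and the layer term vanishes again.

Finally, the function $H$ from the proof of Proposition \ref{effective}
satisfies $H(0,\cdot)=\beta h_0+\Psi_0KH(0,\cdot)$ on $\V^+$. Integrating
against $\varpi$ gives $\sum_jw_j\beta_j=0$ for every
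$\beta=-\sigma^{-1}Q\alpha$. So the rows of $E$ are proportional to the
non-zero vector $w\sigma^{-1}$, and \eqref{Econd} takes the stated form.
\end{proof}

The model of \cite{BR} has one incoming state on each edge. Whenever its
jump chains are irreducible and its velocities are centered, Theorem
\ref{fixed} therefore gives convergence in operator norm, for every
choice of the interface.

\section{The model with two velocities}\label{s6}

In \cite{BK} the particle moves on $\RR$ with velocity $\pm1$, which is
reversed at rate $1$. On reaching $0$ from the left it is transmitted,
reflected or killed with probabilities $p$, $p'$ and $p_0$. From the
right, the corresponding probabilities are $q$, $q'$ and $q_0$.

Let edge $1$ be the negative half-line and edge $2$ the positive one.
Each $\V_i$ has two points, $r=2$, and $\Pi(v,\cdot)$ is uniform. Then
$\chi=b/2$, $D=1/2$ and $h_0=1$. Remark \ref{explicit} gives
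\[
 Q=\frac1{\sqrt2}\begin{pmatrix}p'-1&p\\q&q'-1\end{pmatrix},\qquad
 \ell_j=0 .
\]
In the coordinate of $\RR$, condition \eqref{intro} becomes
\begin{equation}\label{two}
\begin{aligned}
 \eps u'(0-)&=p\,[u(0+)-u(0-)]-p_0\,u(0-),\\
 \eps u'(0+)&=q\,[u(0+)-u(0-)]+q_0\,u(0+).
\end{aligned}
\end{equation}

Below, a star denotes the adjoint acting on densities in
$L^1(\RR\times\{-1,1\})$, and $\|\cdot\|_1$ is the operator norm on that
space. Thus $T_\eps(t)^*$ is the semigroup $\e^{tG_\eps}$ of \cite{BK}.

\begin{corollary}\label{cor}
There is an absolute constant $C$ such that, for all values of the
parameters and all $\eps,t>0$,
\[
 \|T_\eps(t)^*-(S_{\Gamma_\eps}(t)P)^*\|_1\le C\eps/\sqrt t ,
\]
where $S_{\Gamma_\eps}$ is generated by $\frac12u''$ with conditions
\eqref{two}. Moreover:
\begin{itemize}
\item[(i)] If $p_0=q_0=0$ and $p+q>0$, then $S_E$ is the semigroup of the
skew Brownian motion with $pu'(0+)=qu'(0-)$, and
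\[
 \|T_\eps(t)^*-(S_E(t)P)^*\|_1\le\frac{C\eps}{(p+q)\sqrt t}.
\]
\item[(ii)] If $\gamma:=pq_0+qp_0+p_0q_0>0$, then $S_E$ is the semigroup
of the minimal Brownian motion, and
\[
 \|T_\eps(t)^*-(S_E(t)P)^*\|_1\le\frac{C\eps}{\gamma\sqrt t}.
\]
\end{itemize}
In each estimate the order $\eps/\sqrt t$ is optimal.
\end{corollary}

\begin{proof}
The first estimate is the dual form of Theorem \ref{main}. In case (i),
both rows of $E$ equal $(q,p)/(p+q)$, and
\[
 (z-Q)^{-1}-z^{-1}E=\big(z+(p+q)/\sqrt2\big)^{-1}(I-E).
\]
So $C_Q\le C/(p+q)$. In case (ii), $\det Q=\gamma/2$, so $E=0$ and
$|(z-Q)^{-1}|\le|Q^{-1}|\le C/\gamma$. In both cases Theorem \ref{fixed}
applies with no layer term. Optimality follows from the proof of
Proposition \ref{sharp}, which applies equally to essential suprema.
\end{proof}

Parts (i) and (ii) imply the two limit theorems of \cite{BK}.

\begin{remark}
Other regimes are read off in the same way. If $p,q,p_0,q_0$ are all
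proportional to $\eps$, then \eqref{two} does not depend on $\eps$. The
limit is then a snapping-out Brownian motion with elastic killing, and
the error is again at most $C\eps/\sqrt t$. For fixed parameters with
$p=p_0=0<q_0$, a case excluded in \cite{BK}, Theorem \ref{fixed} gives
the conditions $u'(0-)=0$ and $(q+q_0)u(0+)=qu(0-)$.
\end{remark}

\end{document}
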